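\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ML}{MLdegree}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Maximum likelihood degrees of complete\\ bipartite and multipartite Gaussian models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum likelihood degree of a Gaussian graphical model counts the complex critical points of its log-likelihood function for generic data. For the complete bipartite graph $K_{k,m}$ with $k\le m$, a formula has been known only when $k\le2$. We give an explicit formula for all $k$ and $m$, answering a question of Uhler, and extend it to all complete multipartite graphs. For fixed $k$ and $m>k$, the ML degree is a polynomial in $m$ of degree $\binom k2$. For $K_{3,m}$ this polynomial is $(4m^3+12m^2-7m+3)/3$. The ML degree of $K_{3,3}$ is $63$, which corrects the value $57$ reported in the literature.
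\end{abstract}

\section{Introduction}

Maximum likelihood estimation in a Gaussian graphical model amounts to solving a system of polynomial equations. Let $G$ be a graph on $[n]=\{1,\dots,n\}$, and let $\Sym_n$ be the space of complex symmetric $n\times n$ matrices. Let $L_G\subseteq\Sym_n$ consist of the matrices $K$ with $K_{ab}=0$ whenever $a\ne b$ are not adjacent. For a sample covariance matrix $S$, one maximizes
\[
\ell_S(K)=\log\det K-\tr(SK)
\]
over the positive definite matrices in $L_G$. The algebraic complexity of this problem is measured by an invariant that goes back to \cite{CHKS06,HKS05}.

\begin{defn}\textbf{[ML degree]}
The \emph{maximum likelihood degree} $\ML(G)$ is the number of complex critical points of $\ell_S$ on $\{K\in L_G:\det K\neq0\}$ for generic $S$.
\end{defn}

Formulas are known for few families of graphs. The ML degree is multiplicative under clique sums, and it equals one exactly for chordal graphs \cite{SU10,ADMV24}. Dinu and Vodi\v{c}ka \cite{DV25} proved the formula for cycles conjectured in \cite{DSS09}. In \cite{Uhl12}, Uhler showed that $\ML(K_{2,m})=2m+1$ for $m\ge2$ and asked for a formula or a recurrence for larger complete bipartite graphs. Metya \cite{Met26} recently extended her theorem to the graphs that become chordal when one edge is added. These last two results reduce the likelihood equations to one unknown. Already for $K_{3,m}$ three coupled unknowns remain, and this case is listed as open in \cite[Question~6]{Met26}.

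In this paper we solve the problem for all complete bipartite graphs. Theorem~\ref{thm:main} and Corollary~\ref{cor:bip} express $\ML(K_{k,m})$ through the values at the origin of explicit rational functions in at most $k$ variables, in which $m$ appears only as an exponent. For $k=3$ the result is
\[
\ML(K_{3,3})=63,\qquad \ML(K_{3,m})=\frac{4m^3+12m^2-7m+3}{3}\quad\text{for }m\ge4 .
\]
Theorem~\ref{thm:multi} gives a formula of the same kind for every complete multipartite graph.

\begin{rem}
The computed value $57$ for $K_{3,3}$ is reported in \cite{Uhl12} and quoted in \cite{Met26}. We do not know the cause of the discrepancy, although a computation with particular data can give fewer critical points than the generic number. Section~4.3 gives a second, elementary argument that the ML degree exceeds $57$.
\end{rem}

We write the ML degree as an Euler characteristic, in the spirit of \cite{DP03,Huh13}, and compute it by torus localization. The closest earlier work concerns \emph{generic} linear subspaces of $\Sym_n$. Micha{\l}ek, Monin, and Wi\'sniewski \cite{MMW21} obtained their ML degrees by localization on the variety of complete quadrics; see also \cite{MMMSV}, and \cite{DMS21} for the relation with Euler characteristics. Our sums run over the same kind of ordered partitions as those of \cite{MMW21}. The space $L_G$, however, is far from generic. It leads to hyperplane sections defined by matrices of rank one, and these are singular along the boundary of the space of quadrics. We handle them with equivariant Chern--Schwartz--MacPherson classes \cite{Ohm06,Web12} and Verdier's specialization formula \cite{Ver81}.

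The rest of the paper has the following plan. Section~2 reduces the problem to Euler characteristics of varieties of $k\times k$ matrices. Section~3 computes these and proves the bipartite formula. Section~4 treats polynomiality in $m$, the graphs $K_{3,m}$, and complete multipartite graphs.

\section{Completions and ML degree}

Throughout, $\chi$ is the Euler characteristic with compact support. It is additive, and it can be computed by integrating the Euler characteristics of the fibers of a map. If a torus acts on a variety $Y$, then $\chi(Y)$ is the Euler characteristic of the fixed locus.

Let $X_n\subset\Sym_n$ be the set of nonsingular matrices, and let $d(G)$ be the number of non-edges of $G$. Orthogonal complements in $\Sym_n$ refer to the trace pairing.

\begin{defn}\textbf{[Completion variety]}
We set $\cC_G(S)=(S+L_G^\perp)\cap X_n$. Its points are the nonsingular matrices that agree with $S$ on the diagonal and on the edges of $G$.
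\end{defn}

\begin{prop}\label{prop:euler}
For generic $S$, we have $\ML(G)=(-1)^{d(G)}\chi(\cC_G(S))$.
\end{prop}

\begin{proof}
Let $h$ be a nonconstant form on $\C^N$. By \cite[Theorem~1]{DP03}, the gradient map from $D(h)=\PP^{N-1}\setminus\{h=0\}$ to $\PP^{N-1}$ has degree $(-1)^{N-1}\chi(D(h)\setminus H)$, where $H$ is a generic hyperplane. Take $h=\det|_{L_G}$ and $N=\dim L_G$. The gradient of $\log h$ is homogeneous of degree $-1$, so each point in the fiber over the class of $S$ lifts to exactly one critical point of $\ell_S$. Thus
\[
\ML(G)=(-1)^{N-1}\chi\{K\in L_G\cap X_n:\tr(SK)=1\}.
\]

Now consider
\[
Y=\{(K,\Sigma)\in X_n\times(S+L_G^\perp):\tr(K\Sigma)=1\}.
\]
The fiber over $K\notin L_G$ is an affine space, and $\chi(X_n\setminus L_G)=0$ by scaling. The fiber over $K\in L_G$ is an affine space if $\tr(SK)=1$ and is empty otherwise. Hence $\chi(Y)=(-1)^{N-1}\ML(G)$.

Next we project to $\Sigma$. Up to isomorphism, the fiber depends only on the congruence class of $\Sigma$. If $\Sigma$ is singular, we may assume its first row is zero. Scaling the first row and column of $K$ is then an action without fixed points, so the fiber has $\chi=0$.

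If $\Sigma$ is nonsingular, we may assume it is a direct sum of antidiagonal $2\times2$ blocks and at most one $1\times1$ block. The matrices $K$ fixed by the diagonal torus of $SO(\Sigma)$ have the same shape. The fixed locus of the fiber is therefore isomorphic to $\{z_1+\dots+z_e=1\}\subset(\C^*)^e$, where $e=\lceil n/2\rceil$, and it has $\chi=(-1)^{e-1}$. So $\chi(Y)=(-1)^{e-1}\chi(\cC_G(S))$. Finally, $e\equiv\binom{n+1}2=N+d(G)$ modulo $2$.
\end{proof}

By scaling rows and columns, we may assume that $S$ has unit diagonal. A completion for $K_{k,m}$ then has the form
\[
\Sigma=\begin{pmatrix}R&C\\ C^T&R'\end{pmatrix},
\]
where the $k\times m$ matrix $C=(c_1,\dots,c_m)$ is given and $R,R'$ have unit diagonal. The next lemma integrates out $R'$.

\begin{lem}\label{lem:elim}
Fix any $R\in\Sym_k$ and any $C$. Let $J=\{j:c_j\in\im R\}$, and for $j\in J$ put $\theta_j=c_j^Tz$, where $Rz=c_j$. Let $Y$ be the set of $R'\in\Sym_m$ with unit diagonal for which $\Sigma$ is nonsingular. If the vectors $c_j$ with $j\notin J$ form a basis of $\C^k/\im R$ and $\theta_j\ne1$ for all $j\in J$, then $\chi(Y)=(-1)^{\binom{|J|}2}$. Otherwise $\chi(Y)=0$.
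\end{lem}

\begin{proof}
After a change of basis, $R=R_0\oplus0$ with $R_0$ nonsingular. Split the rows of $C$ accordingly into $C_0$ and $C_1$. Then $\Sigma$ is nonsingular if and only if $C_1$ is surjective and $Q=R'-C_0^TR_0^{-1}C_0$ is nondegenerate on $U=\ker C_1$. Assume that $C_1$ is surjective. The standard basis vector $e_j$ lies in $U$ exactly when $j\in J$. The matrix $Q$ runs over all symmetric matrices with a prescribed diagonal, and $Q_{jj}=1-\theta_j$ for $j\in J$.

A linear functional on the quadratic forms on $U$ is a symmetric matrix with image in $U$. It annihilates all matrices with zero diagonal if and only if it is diagonal, and then it is supported on $J$. So the affine map $R'\mapsto Q|_U$ is onto the space of forms taking the values $1-\theta_j$ at the vectors $e_j$, $j\in J$. Its fibers are affine spaces, so $\chi(Y)$ is the Euler characteristic of the set of nondegenerate forms with these values.

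Extend $\{e_j:j\in J\}$ to a basis of $U$. If $U\ne\C^J$, or if some $\theta_j=1$, then scaling a suitable basis vector acts on this set without fixed points, and $\chi(Y)=0$. Otherwise the set is isomorphic to the generic completion variety of the edgeless graph on $J$. That graph has ML degree one, so Proposition~\ref{prop:euler} gives $\chi(Y)=(-1)^{\binom{|J|}2}$; this also holds for $J=\emptyset$. The basis condition in the statement says precisely that $C_1$ is surjective and $U=\C^J$.
\end{proof}

\begin{defn}\textbf{[Rank one sections]}
For generic $v_1,\dots,v_r,c_1,\dots,c_p\in\C^k$, let
\begin{align*}
E_k(r,p)&=\chi\{R\in X_k: v_i^TRv_i=1\text{ for all }i,\ \ c_j^TR^{-1}c_j=1\text{ for all }j\},\\
N_k(r,p)&=\chi\{R\in X_k: v_i^TRv_i=1\text{ for all }i,\ \ c_j^TR^{-1}c_j\ne1\text{ for all }j\}.
\end{align*}
\end{defn}

Using $GL_k$, we may take any $k$ of the $v_i$, or any $k$ of the $c_j$, to be the standard basis. Inclusion--exclusion gives
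\begin{equation}\label{eq:NE}
N_k(r,m)=\sum_{p=0}^m(-1)^p\binom mpE_k(r,p).
\end{equation}

\begin{prop}\label{prop:reduce}
For $k\ge1$, we have
\begin{align}
\ML(K_{k,m})&=(-1)^{\binom k2}N_k(k,m)\qquad\text{if }m>k,\label{eq:big}\\
\ML(K_{k,k})&=\sum_{j=1}^k(-1)^{\binom j2}\binom kjN_j(k,j).\label{eq:square}
\end{align}
\end{prop}

\begin{proof}
Project the completion variety to $R$ and apply Lemma~\ref{lem:elim}. Suppose a matrix $R$ of corank $i\ge1$ has a fiber with $\chi\ne0$. Then $|J|=m-i$. Any $k$ columns of $C$ are independent, so also $|J|\le k-i$. Thus for $m>k$ only nonsingular $R$ contribute, and the completion variety has Euler characteristic $(-1)^{\binom m2}N_k(k,m)$. Proposition~\ref{prop:euler} gives \eqref{eq:big}.

For $m=k$, the basis condition says that $\im R$ is spanned by the columns $C_J$. That is, $R=C_JPC_J^T$ for a unique $P\in X_j$, where $j=|J|$. The matrix $R$ has unit diagonal when $v^TPv=1$ for each of the $k$ rows $v^T$ of $C_J$, which excludes $j=0$. The numbers $\theta_t$, $t\in J$, are the diagonal entries of $P^{-1}$. So each $J$ contributes $(-1)^{\binom j2}N_j(k,j)$. Since $d(K_{k,k})$ is even, \eqref{eq:square} follows.
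\end{proof}

\section{Degenerate quadrics and the formula}

In this section we compute $E_k(r,p)$ and $N_k(r,m)$. The answer is a sum over the orders in which one can choose $1\times1$ and $2\times2$ pivots in symmetric Gaussian elimination.

Fix variables $x_1,x_2,\dots$. A \emph{block} is a set $\beta=\{a,b\}$ of indices, where $a=b$ is allowed. We put
\[
\xi_\beta=x_a+x_b,\qquad q_\beta(v)=v_av_b ,
\]
and we identify quadratic forms with symmetric matrices.

\begin{defn}\textbf{[Pivot sums]}
For a finite set $I$, let $\Pi(I)$ be the set of ordered partitions $\sigma=(\beta_1,\dots,\beta_l)$ of $I$ into blocks. Write $a\preceq b$ if the block of $a$ does not come after the block of $b$. With $\xi_{\beta_{l+1}}=0$, set
\[
w_\sigma=\prod_{\substack{a\ne b\\ a\preceq b}}\Big(1+\frac1{x_a-x_b}\Big)\prod_{i=1}^l\frac1{\xi_{\beta_i}-\xi_{\beta_{i+1}}},
\qquad
f_\sigma=\frac{1+f_{(\beta_2,\dots,\beta_l)}\prod_{a\in\beta_1}(-x_a)}{\prod_{a\in\beta_1}(1+x_a)} .
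\]
The empty partition has $w=f=1$. For disjoint sets $I$ and $J$, define
\begin{gather*}
A_I^r(x)=\sum_{\sigma\in\Pi(I)}w_\sigma(x)\,(1-f_\sigma(x))^r,\qquad
B_J^m(x)=\sum_{\rho\in\Pi(J)}w_\rho(-x)\,f_\rho(-x)^m,\\
\gamma_{I,J}=\prod_{a\in I,\ b\in J}\Big(1+\frac1{x_a-x_b}\Big).
\end{gather*}
\end{defn}

We write $[F]_0$ for the value at $x=0$ of a rational function $F$ that is regular there.

\begin{thm}\label{thm:main}
The two sums below are regular at $x=0$, and
\begin{align*}
E_k(r,p)&=\Big[\sum_{I\sqcup J=[k]}\gamma_{I,J}\,A_I^r(x)\,A_J^p(-x)\Big]_0,\\
N_k(r,m)&=\Big[\sum_{I\sqcup J=[k]}\gamma_{I,J}\,A_I^r(x)\,B_J^m(x)\Big]_0 .
\end{align*}
\end{thm}

Together with Proposition~\ref{prop:reduce}, this answers Uhler's question.

\begin{cor}{\em\textbf{[Bipartite formula]}}\label{cor:bip}
For $1\le k<m$, we have
\begin{align*}
\ML(K_{k,m})&=(-1)^{\binom k2}\Big[\sum_{I\sqcup J=[k]}\gamma_{I,J}\,A_I^k\,B_J^m\Big]_0,\\
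\ML(K_{k,k})&=\sum_{j=1}^k(-1)^{\binom j2}\binom kj\Big[\sum_{I\sqcup J=[j]}\gamma_{I,J}\,A_I^k\,B_J^j\Big]_0 .
\end{align*}
\end{cor}

The individual terms have poles at the origin. To evaluate a sum, one can substitute $x_a=3^at$ and add the coefficients of $t^0$ in the Laurent expansions of the terms.

\medskip

The proof of Theorem~\ref{thm:main} needs three lemmas. Let $T$ be a torus with character basis $x_1,x_2,\dots$, acting on a smooth quasi-projective variety $M$. Each $T$-invariant constructible function $\varphi$ on $M$ has an equivariant Chern--Schwartz--MacPherson class $c^T(\varphi)\in H_T^*(M)$, constructed in \cite{Ohm06}. This class is additive, it commutes with proper pushforward, and $c^T(\one_M)=c^T(TM)$. Here functions are pushed forward by integrating over the fibers with respect to $\chi$.

For an invariant simple normal crossing divisor $D$ in a smooth variety $Y$, inclusion--exclusion gives $c^T(\one_{Y\setminus D})=c^T(TY(-\log D))$. By equivariant resolution of singularities, every $\varphi$ is an integer combination of functions $F_*\one_{Y\setminus D}$ with $F\colon Y\to M$ proper and equivariant. It follows that $c^T$ also commutes with exterior products and with \'etale pullback.

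Call a fixed point $y\in M$ \emph{nondegenerate} if its tangent weights are nonzero. At such a point we define the rational function
\[
\mu_y(\varphi)=\frac{c^T(\varphi)|_y}{\text{product of the weights of }T_yM}.
\]
In all three lemmas, $W$ denotes a representation of $T$ with nonzero weights, and all functions are invariant and constructible. The first lemma collects known facts in the form we need; compare \cite{Web12,Ver81}.

\begin{lem}\label{lem:rules}
The functions $\mu_y(\varphi)$ have the following properties.
\begin{enumerate}
\item They are additive, multiplicative under exterior products, and unchanged by equivariant \'etale pullback. On a line of weight $w$, the origin, its complement, and the whole line have $\mu_0$ equal to $1$, $1/w$, and $1+1/w$.
\item If $F$ is a proper equivariant map of smooth varieties and the fixed points $y'$ over $y$ are nondegenerate, then $\mu_y(F_*\varphi)=\sum_{y'}\mu_{y'}(\varphi)$.
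\item For $\varphi$ on $W$, the ratio $\mu_0(\varphi)/\mu_0(\one_W)$ is regular at $x=0$, and its value there is the generic value of $\varphi$.
\item Let $u$ be a coordinate of weight $w\ne0$ on $\C$, and let $\varphi$ be a function on $\C\times W$ that vanishes on $\{u=0\}$. Define its nearby cycle function by
\[
\psi(z)=\int_{\Delta_\varepsilon(z)}\varphi(\delta,\cdot)\,d\chi,\qquad 0<|\delta|\ll\varepsilon\ll1,
\]
where $\Delta_\varepsilon(z)\subset W$ is a closed polydisc centered at $z$. Then $\mu_0(\varphi)=\mu_0(\psi)/w$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) follows from the discussion above, and (2) is the localization theorem \cite{EG98}. For (3), the ratio is $c^T(\varphi)|_0/\prod(1+w)$, where $w$ runs over the weights of $W$. The numerator is a polynomial whose constant term is the coefficient of the fundamental class $[W]$, and this is the generic value of $\varphi$.

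For (4), we may assume $\varphi=F_*\one_{Y\setminus D}$, where $D$ contains the support of the divisor $\sum m_iD_i$ of $u\circ F$. Let $D_i^\circ$ be $D_i$ with the other components of $D$ removed. Nearby cycles commute with proper pushforward, so A'Campo's formula \cite{AC75} gives $\psi=F_*\sum m_i\one_{D_i^\circ}$. The restriction of $c^T(\varphi)$ to $\{u=0\}$ is the pushforward of $\sum m_i\,c^T(TY(-\log D))|_{D_i}$. The bundle $TY(-\log D)|_{D_i}$ is an extension of the logarithmic tangent bundle of $D_i$ by an equivariantly trivial line bundle. So the restriction equals $c^T(\psi)$, which proves (4).
\end{proof}

From now on the coordinate $v_a$ of a vector $v$ has weight $x_a$, and the entry $R_{ab}$ has weight $-x_a-x_b$. Thus $v^TRv$ is invariant. For $\sigma=(\beta_1,\dots,\beta_l)\in\Pi(I)$, let $u_i$ be a coordinate of weight $\xi_{\beta_i}-\xi_{\beta_{i+1}}$, and put
\[
R_\sigma(u)=\sum_{i=1}^l\frac{q_{\beta_i}}{u_iu_{i+1}\cdots u_l}\in\Sym_I .
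\]
The entries of $R_\sigma(u)^{-1}$ are polynomials in $u$ that vanish at $u=0$. The second lemma is a local form of the construction of complete quadrics by successive blow-ups \cite{Lak87}.

\begin{lem}\label{lem:pivot}
In both statements, $g$ is a polynomial matrix in coordinates $n_{ab}$ of weight $x_a-x_b$. Its $(a,b)$ entry has weight $x_a-x_b$, and $g(0)=\Id$. Pullbacks are extended by zero where $u_1\cdots u_l\det g=0$.
\begin{enumerate}
\item Let $\varphi$ be a function on $\Sym_k\times W$, and let $\pi$ be the projection to $W$. Then
\[
\mu_0(\pi_*\varphi)=\sum_{I\sqcup J=[k]}\ \sum_{\sigma\in\Pi(I)}\mu_0(\varphi_\sigma),
\]
where $\varphi_\sigma$ is the pullback under $R=g^T(R_\sigma(u)\oplus R_J)g$. Besides those of $W$, the coordinates are the $u_i$, the entries of $R_J\in\Sym_J$, and the $n_{ab}$ with $a\in I$, $b\ne a$, and either $a\preceq b$ or $b\in J$.
\item Let $\varphi$ be a function on $\Sym_J\times W$ that vanishes where $\det R_J=0$. Then
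\[
\mu_0(\varphi)=\sum_{\rho\in\Pi(J)}\mu_0(\varphi^\rho),
\]
where, for $\rho=(\beta_1,\dots,\beta_l)$, the function $\varphi^\rho$ is the pullback under
\[
R_J=g^T\Big(\sum_iu_i\cdots u_l\,q_{\beta_i}\Big)g .
\]
Here $u_i$ has weight $-(\xi_{\beta_i}-\xi_{\beta_{i+1}})$, and $n_{ab}$ occurs for $a\ne b$ with $b\preceq a$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), embed $\Sym_k$ in $\PP(\Sym_k\oplus\C)$ by $R\mapsto(R:1)$, and extend $\varphi$ by zero. The fixed points are $(0:1)$ and the points $(q_\beta:0)$, and they are nondegenerate. By Lemma~\ref{lem:rules}(2), $\mu_0(\pi_*\varphi)$ is the sum of their contributions. The point $(0:1)$ gives the term $I=\emptyset$.

At $(q_\beta:0)$, let $g_\beta$ be the identity matrix with additional entries $n_{ab}$ for $a\in\beta$ and $b\ne a$. Consider the map
\[
(n,R',\tau)\longmapsto\big(g_\beta^T(q_\beta\oplus R')g_\beta:\tau\big),\qquad R'\in\Sym_{[k]\setminus\beta}.
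\]
It is equivariant when $\tau$ has weight $\xi_\beta$ and $R'_{ab}$ has weight $\xi_\beta-x_a-x_b$. It is \'etale at the origin. Indeed, the derivatives in the $n_{ab}$ give, up to nonzero constants, all quadratic monomials other than $q_\beta$ that involve an index of $\beta$.

The pulled back function vanishes on $\{\tau=0\}$. It is therefore the pushforward of its pullback to the blow-up along $\{(R',\tau)=0\}$. The fiber of this blow-up over the origin is $\PP(\Sym_{[k]\setminus\beta}\oplus\C)$, so we can apply Lemma~\ref{lem:rules}(2) again. At the fixed point $(0:1)$ we use the chart $(R',\tau)=u_1(R'',1)$ and stop. At $(q_{\beta'}:0)$ we use the \'etale chart
\[
(R',\tau)=u_1\big(g_{\beta'}^T(q_{\beta'}\oplus R'')g_{\beta'},\ \tau'\big)
\]
and repeat the step with $(R'',\tau')$. The weight of $u_1$ is $\xi_\beta$ in the first case and $\xi_\beta-\xi_{\beta'}$ in the second, so it is nonzero.

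Suppose we stop after the pivots $\beta_1,\dots,\beta_l$, and let $g=g_{\beta_l}\cdots g_{\beta_1}$. Up to congruence by $g$, the point of the original projective space is
\[
\big(q_{\beta_1}+u_1(q_{\beta_2}+\dots+u_{l-1}(q_{\beta_l}+u_lR_J)\cdots)\ :\ u_1\cdots u_l\big).
\]
This is the substitution in (1).

For (2), blow up the origin of $\Sym_J$ and run the same procedure without $\tau$. At each stage the function vanishes where the remaining matrix is singular, so we may continue until no index is left. Listing the pivots from last to first gives $\rho$.
\end{proof}

The third lemma shows that, in these charts, each rank one condition contributes the same factor, however many conditions there are.

\begin{lem}\label{lem:factor}
Let $\sigma=(\beta_1,\dots,\beta_l)\in\Pi(I)$, and consider on $\C^l\times(\C^I)^r$ the function
\[
\varphi=\one[u_1\cdots u_l\ne0]\prod_{i=1}^r\one[v_i^TR_\sigma(u)v_i\ne1].
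\]
Then
\[
\frac{\mu_0(\varphi)}{\mu_0(\one_{\C^I})^r}=\frac{f_\sigma^r}{\prod_{i=1}^l(\xi_{\beta_i}-\xi_{\beta_{i+1}})} .
\]
If each condition ``$\ne1$'' is replaced by ``$=1$'', then $f_\sigma^r$ is replaced by $(1-f_\sigma)^r$.
\end{lem}

\begin{proof}
The second claim follows from the first by inclusion--exclusion. We prove the first for all $r$ by induction on $l$; the case $l=0$ is trivial. Write $\beta=\beta_1$ and $\sigma'=(\beta_2,\dots,\beta_l)$. The polynomial $Q_\sigma(v)=u_1\cdots u_l\,(v^TR_\sigma(u)v-1)$ satisfies
\[
Q_\sigma=q_\beta+u_1Q_{\sigma'},
\]
and $Q_{\sigma'}$ involves neither $u_1$ nor the coordinates in $\beta$.

We compute the nearby cycle function $\psi$ of $\varphi$ with respect to $u_1$. For $z\in\C^\beta$ and $0\le|\lambda|\ll\varepsilon\ll1$, we claim that
\begin{equation}\label{eq:milnor}
\int_{\Delta_\varepsilon(z)}\one[q_\beta+\lambda\ne0]\,d\chi
=\one[q_\beta(z)\ne0]+(-1)^{|\beta|}\,\one[z=0]\,\one[\lambda\ne0].
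\end{equation}
The left side is $1-\chi(Z)$, where $Z=\{q_\beta=-\lambda\}\cap\Delta_\varepsilon(z)$. If $q_\beta(z)\ne0$, then $Z$ is empty. If $q_\beta(z)=0$ and $z\ne0$, then $Z$ is a closed disc. If $z=0$ and $\lambda=0$, then $Z$ is compact and contractible. If $z=0$ and $\lambda\ne0$, then $Z$ is two points for $|\beta|=1$ and a closed annulus for $|\beta|=2$. This proves \eqref{eq:milnor}.

In the integral defining $\psi$, integrate first over the $\beta$-coordinates of each $v_i$, using \eqref{eq:milnor} with $\lambda=\delta Q_{\sigma'}(v_i)$. What remains is a constructible function of the other coordinates that does not depend on $\delta$. Its integral over a small closed polydisc is its value at the center. Hence
\[
\psi=\one[u_2\cdots u_l\ne0]\prod_{i=1}^r\Big(\one[q_\beta(v_i)\ne0]+(-1)^{|\beta|}\,\one[v_i|_\beta=0]\,\one[Q_{\sigma'}(v_i)\ne0]\Big).
\]
After expanding, each term is an exterior product of a function of the $\beta$-coordinates, a function covered by the induction hypothesis, and a constant function. On $\C^\beta$ we have
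\[
\frac{\mu_0(\one[q_\beta\ne0])}{\mu_0(\one_{\C^\beta})}=\prod_{a\in\beta}\frac1{1+x_a},\qquad
\frac{\mu_0(\one_{\{0\}})}{\mu_0(\one_{\C^\beta})}=\prod_{a\in\beta}\frac{x_a}{1+x_a}.
\]
The binomial theorem and the recursion for $f_\sigma$ now give the factor $f_\sigma^r$. Lemma~\ref{lem:rules}(4) supplies the remaining denominator $\xi_{\beta_1}-\xi_{\beta_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be the space of tuples $(v_1,\dots,v_r,c_1,\dots,c_p)$, where the $a$th coordinate of each $c_j$ has weight $-x_a$. Let $\varphi$ be the indicator function of the set of $(R,v,c)$ with $\det R\ne0$, $v_i^TRv_i=1$, and $c_j^TR^{-1}c_j=1$ for all $i,j$. The generic value of $\pi_*\varphi$ is $E_k(r,p)$. By Lemma~\ref{lem:rules}(3), it suffices to compute $\mu_0(\pi_*\varphi)/\mu_0(\one_W)$.

Apply Lemma~\ref{lem:pivot}(1), and then apply Lemma~\ref{lem:pivot}(2) to $R_J$. We obtain one chart for each $I\sqcup J=[k]$, $\sigma\in\Pi(I)$, and $\rho\in\Pi(J)$. Write $u'$ for the $u$-coordinates of the second step, and let $g$ be the combined change of basis. Near the origin we may replace $v_i$ by $gv_i$ and $c_j$ by $g^{-T}c_j$. The inverse of the matrix $q_\beta$ is $q_\beta$ or $4q_\beta$, and we absorb these constants into the coordinates of the $c_j$. The conditions become
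\[
(v_i|_I)^TR_\sigma(u)\,(v_i|_I)=\eta_i,\qquad (c_j|_J)^TR_\rho(u')\,(c_j|_J)=\eta_j',
\]
with all coordinates of $u$ and $u'$ nonzero. Here $1-\eta_i$ is the contribution of $v_i|_J$ to $v_i^TRv_i$, and $1-\eta_j'$ is the contribution of $c_j|_I$ to $c_j^TR^{-1}c_j$. So $\eta_i$ and $\eta_j'$ are invariant polynomials equal to $1$ at the origin.

Adjoin their square roots, and divide $v_i|_I$ by $\sqrt{\eta_i}$ and $c_j|_J$ by $\sqrt{\eta_j'}$. Both operations are equivariant and \'etale at the fixed point, and they replace all right-hand sides by $1$. The function is now an exterior product of two functions from Lemma~\ref{lem:factor}, the second with $x$ replaced by $-x$, and the constant function in the other coordinates. Each $n_{ab}$ contributes $1+1/(x_a-x_b)$. After division by $\mu_0(\one_W)$, the chart therefore contributes
\[
\gamma_{I,J}\;w_\sigma(x)(1-f_\sigma(x))^r\;w_\rho(-x)(1-f_\rho(-x))^p .
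\]
Summing over the charts proves the formula for $E_k(r,p)$. The formula for $N_k(r,m)$ follows from \eqref{eq:NE}.
\end{proof}

\begin{example}\label{ex:small}\textbf{[Small pivot sums]}
For $r\ge1$ we have $A_\emptyset^r=0$ and
\[
A_{\{a\}}^r=\frac{(2x_a)^{r-1}}{(1+x_a)^r}.
\]
For $a\ne b$, put $s_1=x_a+x_b$ and $s_2=x_ax_b$. The set $\{a,b\}$ has three ordered partitions, for which $(1+s_1+s_2)(1-f_\sigma)$ equals $2x_a$, $2x_b$, and $s_1$. Adding the three terms gives $A_{\{a,b\}}^r=G_r/(1+s_1+s_2)^r$, where
\begin{gather*}
G_1=1+\frac{1+s_1}{2s_2},\qquad G_2=s_1-1+\frac{s_1(1+s_1)}{s_2},\\
G_3=s_1^2-4s_1-1+\frac{2s_1^2(1+s_1)}{s_2}.
\end{gather*}
\end{example}

\section{Applications and examples}

We first describe how the ML degree depends on $m$. We then work out the case $k=3$, check it by a second method, and finish with complete multipartite graphs.

\subsection{Polynomiality}

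Let $H$ be a graph on $k$ vertices. Let $H*m$ be obtained by adding $m$ pairwise non-adjacent vertices, each joined to every vertex of $H$. When $H$ has no edges, $H*m=K_{k,m}$.

\begin{thm}\label{thm:poly}
Let $d=d(H)$. There are integers $\epsilon_0,\dots,\epsilon_d$ such that
\[
\ML(H*m)=\sum_{p=0}^d\epsilon_p\binom mp\qquad\text{for all }m>k.
\]
Here $\epsilon_0=\ML(H)$, and $\epsilon_d>0$ is the degree of the closure of $Z=\{R^{-1}:R\in\cC_H(S)\}$ for generic $S$. For $K_{k,m}$ we have $d=\binom k2$ and $\epsilon_p=(-1)^{d+p}E_k(k,p)$.
\end{thm}

\begin{proof}
The proof of \eqref{eq:big} applies without change and gives
\[
\ML(H*m)=(-1)^d\chi\{\Omega\in Z:c_j^T\Omega c_j\ne1\text{ for }j=1,\dots,m\}.
\]
Let $Z_p$ be the intersection of $Z$ with $p$ generic hyperplanes of the form $c^T\Omega c=1$. By inclusion--exclusion, the coefficient of $\binom mp$ is $\epsilon_p=(-1)^{d+p}\chi(Z_p)$.

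These hyperplanes form an irreducible family with no common point in $\PP(\Sym_k\oplus\C)$. So a generic member lowers the dimension of any given closed subvariety. Since $\dim Z=d$, the set $Z_p$ is empty for $p>d$, and $d$ generic members have no common point in $\overline Z\setminus Z$. Scaling the $c_j$ varies the constant terms freely, so by generic smoothness the $d$ hyperplanes meet $Z$ transversally. By B\'ezout's theorem, $Z_d$ consists of $\deg\overline Z$ points.
\end{proof}

\begin{example}
For $k=2$, Theorem~\ref{thm:main} and Example~\ref{ex:small} give
\[
\epsilon_1=E_2(2,1)=\frac{2x_1}{x_1-x_2}+\frac{2x_2}{x_2-x_1}=2 .
\]
Since $N_1(2,1)=0$, the case $m=2$ needs no correction. We recover Uhler's formula $\ML(K_{2,m})=2m+1$ for $m\ge2$.
\end{example}

\subsection{The graphs $K_{3,m}$}

\begin{thm}\label{thm:three}
We have $\ML(K_{3,3})=63$, and for $m\ge4$,
\[
\ML(K_{3,m})=1+3m+16\binom m2+8\binom m3=\frac{4m^3+12m^2-7m+3}3 .
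\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:poly}, we need $E_3(3,p)$ for $p=1,2,3$. In Theorem~\ref{thm:main}, the terms with $I=\emptyset$ or $J=\emptyset$ vanish, so only the functions of Example~\ref{ex:small} occur. Their denominators do not vanish identically on the line $x=(t,2t,-t)$. On this line, the coefficients of $t^0$ in $\gamma_{I,J}A_I^3(x)A_J^p(-x)$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc|c}
p\,\backslash\, I&\{2,3\}&\{1,3\}&\{1,2\}&\{1\}&\{2\}&\{3\}&E_3(3,p)\\ \hline
1&2&-\frac23&\frac{23}3&-\frac12&-\frac{16}3&-\frac16&3\\
2&-1&0&-11&3&-\frac{16}3&-\frac53&-16\\
3&4&-\frac{16}3&\frac{16}3&4&-\frac{16}3&\frac{16}3&8
\end{array}
\]
Thus $(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)=(1,3,16,8)$, which proves the formula for $m\ge4$.

For $m=3$ we use \eqref{eq:square}. By \eqref{eq:NE}, $-N_3(3,3)=1+9+48+8=66$. Three generic equations $v_i^TPv_i=1$ determine a single nonsingular $2\times2$ matrix $P$, so $N_2(3,2)=1$. They have no $1\times1$ solution, so $N_1(3,1)=0$. The total is $66-3=63$.
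\end{proof}

The first values are listed below.
\[
\begin{array}{c|cccccccc}
m&1&2&3&4&5&6&7&8\\ \hline
\ML(K_{3,m})&1&7&63&141&256&419&638&921
\end{array}
\]

\subsection{A second look at $K_{3,3}$}

We now rederive $\epsilon_1$ and $\epsilon_2$ without Section~3, using only Section~2 and the known values $\ML(K_{3,1})=1$ and $\ML(K_{3,2})=7$.

Consider the affine space of symmetric $3\times3$ matrices $R$ with unit diagonal. The nonsingular ones have $\chi=-1$ by Proposition~\ref{prop:euler}, and four have rank one. So the locus of rank two has $\chi=-2$.

A vector $z$ with nonzero coordinates lies in the kernel of exactly one such $R$, given by
\[
R_{12}=\frac{z_3^2-z_1^2-z_2^2}{2z_1z_2}
\]
and the two analogous formulas. This matrix has rank one exactly when $z_1\pm z_2\pm z_3=0$. If instead $z_3=0$, then $Rz=0$ forces $z_1=\pm z_2$. Hence, for generic $c_1$, the set $\Gamma$ of rank two matrices with $c_1\in\im R$ is the line $c_1^\perp\subset\PP^2$ with seven points removed, and $\chi(\Gamma)=-5$.

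For $m=1$, Lemma~\ref{lem:elim} gives contributions from the nonsingular matrices and from the rank two matrices outside $\Gamma$. Thus
\[
-1=N_3(3,1)+(-2+5),\qquad\text{so}\quad N_3(3,1)=-4 .
\]

For $m=2$, let $\alpha_1,\alpha_2$ be the first two coordinates of $c_1$. On $\Gamma$, the function
\[
\theta_1=\frac{\alpha_1^2-2\alpha_1\alpha_2R_{12}+\alpha_2^2}{1-R_{12}^2}
\]
has degree four. Scaling $c_1$ shows that $1$ is a generic value of it. Removing from $\Gamma$ the four points with $\theta_1=1$ and the point with $c_2\in\im R$ leaves $\chi=-10$. The same holds with $c_1$ and $c_2$ exchanged, and each rank one matrix contributes $1$. Thus
\[
7=-N_3(3,2)-20+4,\qquad\text{so}\quad N_3(3,2)=-23 .
\]

By \eqref{eq:NE}, these values give $\epsilon_1=3$ and $\epsilon_2=16$, in agreement with the table. Equation \eqref{eq:square} then reads $\ML(K_{3,3})=55+\epsilon_3$. By Theorem~\ref{thm:poly}, $\epsilon_3$ is the degree of an irreducible threefold in $\PP^6$. This threefold lies in no hyperplane, because $\det R$ and the six cofactors of $R$ are linearly independent. Its degree is therefore at least four, which already rules out the value $57$.

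\subsection{Complete multipartite graphs}

\begin{thm}\label{thm:multi}
Let $G$ be the complete multipartite graph with parts $V_1\sqcup\dots\sqcup V_h=[n]$. Then the sum below is regular at $x=0$, and
\[
\ML(G)=(-1)^{d(G)}\Bigg[\sum_{J\subseteq[n]}B_J^0\prod_{\substack{ab\in E(G)\\ a,b\in J}}\frac{x_a+x_b}{x_a+x_b-1}\ \prod_{t=1}^h\gamma_{V_t\setminus J,\,V_t\cap J}\;A_{V_t\setminus J}^{|V_t|}\Bigg]_0 .
\]
\end{thm}

\begin{proof}
Let $W$ be the space of pairs $(S,v)$, where $S\in\Sym_n$ has the same weights as $R$, and $v$ consists of $|V_t|$ vectors $v_{t,i}\in\C^{V_t}$ for each $t$. On $\prod_t\Sym_{V_t}\times W$, consider
\[
\varphi=\one[\det(S+R_1\oplus\dots\oplus R_h)\ne0]\ \prod_{t,i}\one[v_{t,i}^TR_tv_{t,i}=1].
\]
Let $P$ be the block diagonal matrix with columns $v_{t,i}$. For generic $(S,v)$, congruence by $P$ identifies the support of $\varphi(\cdot,S,v)$ with $\cC_G(P^TSP+\Id)$. By Proposition~\ref{prop:euler}, the generic value of $\pi_*\varphi$ is $(-1)^{d(G)}\ML(G)$.

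Apply Lemma~\ref{lem:pivot}(1) to $R_1,\dots,R_h$ in turn. A resulting chart is indexed by $I\sqcup J=[n]$ and partitions $\sigma_t\in\Pi(V_t\cap I)$. In it,
\[
R_1\oplus\dots\oplus R_h=g^T(R_I\oplus R_J)g,
\]
where $R_I$ is the direct sum of the matrices $R_{\sigma_t}$, each in its own coordinates $u$, and $R_J$ is free in $\bigoplus_t\Sym_{V_t\cap J}$. Absorb $g$ into $S$ and $v$. Since $R_I^{-1}$ is polynomial and vanishes at the origin, the Schur complement
\[
\widetilde S=S_{JJ}+R_J-S_{JI}\,(\Id+R_I^{-1}S_{II})^{-1}R_I^{-1}S_{IJ}
\]
is regular on an invariant neighborhood of the origin. There we may use $\widetilde S$ as a coordinate in place of $S_{JJ}$, and the determinant condition becomes $\det\widetilde S\ne0$. Rescale the vectors $v_{t,i}|_I$ as in the proof of Theorem~\ref{thm:main}. The function then becomes an exterior product.

By Lemma~\ref{lem:factor}, the coordinates $n_{ab}$, $u$, and $v$ of part $t$ contribute $\gamma_{V_t\cap I,\,V_t\cap J}\,A_{V_t\cap I}^{|V_t|}$ to $\mu_0(\pi_*\varphi)/\mu_0(\one_W)$, after summing over $\sigma_t$. By Lemma~\ref{lem:pivot}(2), we have $\mu_0(\one[\det\widetilde S\ne0])=B_J^0$. The remaining factor is
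\[
\frac{\mu_0\big(\one_{\bigoplus_t\Sym_{V_t\cap J}}\big)}{\mu_0(\one_{\Sym_J})}
=\prod_{\substack{ab\in E(G)\\ a,b\in J}}\Big(1-\frac1{x_a+x_b}\Big)^{-1}.
\]
Summing over $J$ and applying Lemma~\ref{lem:rules}(3) completes the proof.
\end{proof}

\begin{example}
If a part is a single vertex $a$, then the terms with $a\in J$ vanish, and the others contain $x_a$ only in the factor $A^1_{\{a\}}=1/(1+x_a)$. Deleting such a part does not change the ML degree, in agreement with the suspension theorem of \cite{SU10}.
\end{example}

\section{Conclusion}

The ML degree of a complete multipartite Gaussian graphical model is a finite sum of local terms indexed by the ways in which a quadric can degenerate. Each rank one condition changes a local term by one explicit factor. This gives the ML degree of $K_{k,m}$ for all $k$ and $m$, and for fixed $k$ it reduces the whole sequence to finitely many evaluations. The sums involve much cancellation, so it would be useful to have a positive combinatorial rule for the coefficients $\epsilon_p$. Such a rule might also determine the growth of $\ML(K_{k,k})$, which we leave open.

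\end{document}
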